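\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\LOGSPACE}{\mathsf{LOGSPACE}}
\newcommand{\LOGDCFL}{\mathsf{LOGDCFL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\val}{\mathrm{val}}

\title{Automata of polynomial activity have a coNP-complete uniform word problem and a PSPACE-complete uniform compressed word problem}
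\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the uniform word problem on all levels of Sidki's activity hierarchy. For automata of polynomial activity it is $\coNP$-complete, and its compressed version is $\PSPACE$-complete, even if the degree of the activity is unbounded. For every fixed group generated by such an automaton we prove that the word problem is in $\LOGDCFL$, and hence in $\NC^2$.
\end{abstract}

\section{Introduction}

The \emph{word problem}, which goes back to Dehn \cite{Dehn}, asks whether a product of generators of a group is trivial. In its \emph{uniform} version a finite description of the group is part of the input. A particularly compact description is an invertible Mealy automaton. Each state of such an automaton defines an automorphism of a rooted tree, and these automorphisms generate an \emph{automaton group}. The word problem of an automaton group is decidable, but it can be hard: W\"achter and Wei\ss\ \cite{WW} proved that the uniform word problem is $\PSPACE$-complete. They also found a single automaton group with a $\PSPACE$-complete word problem.

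Many of the best known automaton groups come from much simpler automata. Sidki \cite{Sidki} classified automata by their \emph{activity}, which counts the tree vertices on level $n$ at which a state has a non-trivial section. The activity grows either polynomially or exponentially. The automata of polynomial activity form an infinite hierarchy. It starts with the \emph{finitary} automata, which generate exactly the finite groups. Next come the \emph{bounded} automata, which generate for instance the Grigorchuk group, the Gupta--Sidki groups and the Basilica group. They are followed by the automata of linear activity, quadratic activity, and so on.

Kotowsky and W\"achter \cite{KW} settled the lowest level: the uniform word problem for finitary automata is $\coNP$-complete. For all other levels, including the bounded one, these results leave a gap between $\coNP$ and $\PSPACE$. Our first result closes it.

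\begin{theoremA}\label{thm:A}
The uniform word problem is $\coNP$-complete for each of the following classes:
\begin{itemize}
\item bounded automata,
\item automata of polynomial activity of degree at most $d$, for any fixed $d$,
\item all automata of polynomial activity.
\end{itemize}
\end{theoremA}

The lower bound is inherited from \cite{KW}, so the new part is the upper bound. For a finitary automaton one can simply guess a vertex that is moved by the input word. This fails for bounded automata, where the first moved vertex can lie at exponential depth (Example~\ref{ex:deep}). We show that a path to a moved vertex splits into polynomially many periodic pieces, and that each piece can be traversed in a single step.

For a fixed automaton much better bounds are known. Groups generated by bounded automata are contracting \cite{BN}, and therefore have their word problem in $\LOGSPACE$; see \cite{BFLW} for a proof. For activity of degree $d$, Bondarenko \cite{Bon12} showed that a non-trivial word of length $m$ moves a vertex of depth $\Oh(\log^{d+1}m)$, which yields an algorithm with this space bound. He later gave an algorithm with running time $m(\log m)^{\Oh(1)}$, where the exponent again depends on $d$ \cite{Bon24}. We obtain a parallel algorithm, and a space bound whose exponent is independent of $d$.

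\begin{theoremA}\label{thm:B}
The word problem of every group generated by an automaton of polynomial activity belongs to $\LOGDCFL$. In particular, it is in $\NC^2$, and it can be solved simultaneously in polynomial time and space $\Oh(\log^2m)$.
\end{theoremA}

The algorithm keeps a tree vertex on a pushdown store. To apply a state, it has to remove a long prefix of the vertex, rewrite it, and put it back. Polynomial activity guarantees that this prefix has a description of logarithmic size. Keeping a vertex on a stack, and passing to a cyclic conjugate of the input in order to find a simple moved vertex, are ideas from the study of co-word problems. See Holt and R\"over \cite{HR} for bounded automata, and Lehnert and Schweitzer \cite{LS} for the Higman--Thompson groups.

In the last part of the paper we turn to the \emph{compressed word problem} \cite{Lohrey}, whose input word is given by a straight-line program. For arbitrary automata its uniform version is $\EXPSPACE$-complete \cite{WW}. It is $\PSPACE$-complete for finitary automata \cite{KW}, and also for the single bounded automaton that generates the Grigorchuk group \cite{BFLW}. Bondarenko's depth bound does not give a uniform polynomial space algorithm. It is exponential in $d$, and its hidden constant can be exponential in the size of the automaton even for $d=0$. The pushdown algorithm avoids both difficulties.

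\begin{theoremA}\label{thm:C}
For each of the classes from Theorem~\ref{thm:A}, the uniform compressed word problem is $\PSPACE$-complete.
\end{theoremA}

Thus, for both uniform problems, the whole of Sidki's hierarchy is no harder than its lowest level.

\section{General notations}

We write $X^*$ for the set of words over an alphabet $X$, and $|v|$ for the length of $v\in X^*$. The empty word is $\varepsilon$. For $1\le j\le |v|$, the $j$-th letter of $v$ is $v[j]$. Groups act on the right, and $v^g$ is the image of $v$ under $g$. Directed graphs may have loops and parallel edges. A \emph{component} is always a strongly connected component.

\section{Automaton groups}

\subsection{Automata and sections}

An \emph{automaton} $\cA$ consists of a finite set $Q$ of states, a finite alphabet $X$ with $|X|\ge2$, and a table. For every $q\in Q$ and $x\in X$ the table contains an output letter $x^q\in X$ and a successor state $q@x\in Q$. We require that $x\mapsto x^q$ is a permutation for every $q$. We put $|\cA|=|Q|\cdot|X|$. The rules
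\[
\varepsilon^q=\varepsilon,\qquad (xv)^q=x^q\,v^{q@x}
\]
turn every state into an automorphism of the tree $X^*$. The group generated by these automorphisms is $G(\cA)$.

A state is \emph{trivial} if it acts as the identity on $X^*$. This holds if and only if no state reachable from it moves a letter, so it can be tested in polynomial time. We can therefore \emph{normalize} an automaton in polynomial time as follows:
\begin{itemize}
\item For every state $q$ add a state $q^{-1}$ with $(x^q)^{q^{-1}}=x$ and $q^{-1}@x^q=(q@x)^{-1}$.
\item Add a state $1$ with $x^1=x$ and $1@x=1$, and identify all trivial states with $1$.
\end{itemize}
From now on all automata are normalized. In particular, every element of $G(\cA)$ is represented by a word over $Q$. We write $w=_G1$ if $w\in Q^*$ represents the identity. The \emph{uniform word problem} for a class of automata is the following problem:
\begin{description}
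\item[Input:] an automaton $\cA$ from the class and a word $w\in Q^*$.
\item[Question:] is $w=_G1$?
\end{description}

Let $w=q_1\cdots q_m\in Q^*$ and $x\in X$. Put $x_0=x$ and $x_i=x_{i-1}^{q_i}$. The \emph{section} of $w$ at $x$ is the word
\begin{equation}\label{eq:section}
w@x=(q_1@x_0)(q_2@x_1)\cdots(q_m@x_{m-1}).
\end{equation}
We extend this by $w@\varepsilon=w$ and $w@(xu)=(w@x)@u$. Sections are never simplified, so they all have length $m$. By induction on $|u|$, the $i$-th letter of $w@u$ is $q_i@(u^{q_1\cdots q_{i-1}})$, and $(uv)^w=u^w v^{w@u}$.

We call a word $w\in Q^*$ \emph{moving} if $x^w\ne x$ for some letter $x\in X$. The last formula gives
\begin{equation}\label{eq:moving}
w\ne_G1\quad\Longleftrightarrow\quad w@u\text{ is moving for some }u\in X^*.
\end{equation}

\subsection{Polynomial activity}\label{sec:activity}

The \emph{activity} of a state $q$ is the function
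\[
\alpha_q(n)=|\{v\in X^n\mid q@v\ne1\}|.
\]
An automaton has \emph{polynomial activity of degree at most $d$} if $\alpha_q(n)\in\Oh(n^d)$ for all $q$. It is \emph{bounded} if this holds with $d=0$, and \emph{finitary} if all $\alpha_q$ are eventually zero. Since $\alpha_{q^{-1}}=\alpha_q$, normalization does not affect these properties.

The \emph{graph} of $\cA$ has the vertex set $Q$, and an edge $(q,x)$ from $q$ to $q@x$ for all $q\in Q$ and $x\in X$. An edge is \emph{steady} if both its ends lie in the same component. Otherwise it is a \emph{jump}. All edges starting at $1$ are steady. The following fact is part of Sidki's description of polynomial activity.

\begin{lemma}[\cite{Sidki}]\label{lem:sidki}
If $\cA$ has polynomial activity, then at most one steady edge starts at each state $q\ne1$.
\end{lemma}

\begin{proof}
Otherwise there are words $u,v$ with different first letters such that $q@u=q@v=q$. After replacing $u$ and $v$ by suitable powers, we can assume that both have the same length $\ell$. Then $\alpha_q(\ell n)\ge2^n$ for all $n$.
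\end{proof}

The converse holds as well, and the degree is one less than the largest number of cycles avoiding $1$ that a path can meet \cite{Sidki}. Hence one can check in polynomial time whether an automaton belongs to one of our classes.

For an automaton $\cA$ of polynomial activity we fix the following notation. We exclude the case $Q=\{1\}$, in which there is nothing to decide.
\begin{itemize}
\item $k=|Q|\ge2$ is the number of states.
\item A state $q\ne1$ is \emph{cyclic} if a steady edge starts at $q$. We denote the letter of this edge by $c(q)$. The set $C$ consists of $1$ and all cyclic states.
\item The map $\rho\colon C\to C$ is given by $\rho(1)=1$ and $\rho(q)=q@c(q)$ for cyclic $q$. By Lemma~\ref{lem:sidki}, the component of a cyclic state is a single cycle. Hence $\rho$ is a permutation. We apply it to words letter by letter.
\item The \emph{period} $N$ of $\cA$ is the order of $\rho$. It is the least common multiple of the cycle lengths, and $N\le k!$.
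\item The \emph{height} $h$ of $\cA$ is the largest number of jumps on a path. A path never returns to a component that it has left, so $h<k$. Since $|X|\ge2$, we have $h\ge1$.
\end{itemize}
All these data can be computed from $\cA$ in polynomial time, with $N$ in binary notation.

\section{Complexity theory}

We use the classes $\LOGSPACE$, $\NC^2$, $\NP$, $\coNP$, $\PSPACE$ and $\EXPSPACE$ in their usual meaning. Completeness refers to polynomial time many-one reductions. The lower bounds in Theorems~\ref{thm:A} and~\ref{thm:C} come from the following result.

\begin{theorem}[\cite{KW}]\label{thm:KW}
For finitary automata, the uniform word problem is $\coNP$-complete and the uniform compressed word problem is $\PSPACE$-complete.
\end{theorem}

\subsection{Auxiliary pushdown automata}

A \emph{deterministic auxiliary pushdown automaton} (DAuxPDA) is a deterministic Turing machine with a read-only input tape, a work tape and a pushdown store. Only the work tape counts towards its \emph{work space}. The class $\LOGDCFL$ consists of all languages that are logspace reducible to a deterministic context-free language.

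\begin{theorem}[\cite{Sudborough,Cook,Ruzzo81}]\label{thm:logdcfl}
A language is in $\LOGDCFL$ if and only if it is accepted by a DAuxPDA with logarithmic work space in polynomial time. Every such language is in $\NC^2$, and is accepted by an ordinary deterministic Turing machine in polynomial time and space $\Oh(\log^2n)$.
\end{theorem}

We need the following known consequence; compare \cite{Ruzzo80}.

\begin{lemma}\label{lem:pspace}
Let $p$ be a polynomial. If a language $K$ is accepted by a DAuxPDA with work space $p(n)$ in time $2^{p(n)}$, then $K\in\PSPACE$.
\end{lemma}

\begin{proof}
We can assume that $p(n)\ge n$. Pad every word of length $n$ in $K$ with a new symbol to length $2^{p(n)}$. The padded language is accepted by a DAuxPDA with logarithmic work space in polynomial time. By Theorem~\ref{thm:logdcfl}, an ordinary Turing machine decides it, and uses space $\Oh(p(n)^2)$ on inputs of length $2^{p(n)}$. We simulate this machine without writing down the padding, by keeping the position of its input head in binary notation.
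\end{proof}

\subsection{$A_5$-programs}

An \emph{$A_5$-program} with $r$ inputs is a sequence of instructions $\langle i_j,a_j,b_j\rangle$, $1\le j\le m$, where $1\le i_j\le r$ and $a_j,b_j$ lie in the alternating group $A_5$. Its \emph{value} on $e\in\{0,1\}^r$ is $g_1\cdots g_m$, where $g_j=a_j$ if $e[i_j]=1$, and $g_j=b_j$ otherwise. We use Barrington's theorem in the following form.

\begin{theorem}[\cite{Barrington}]\label{thm:barrington}
From a boolean formula in conjunctive normal form one can compute in polynomial time an $A_5$-program whose value is non-trivial exactly on the satisfying assignments.
\end{theorem}

\section{Stable words}

Let $\cA$ be an automaton of polynomial activity. In this section we describe how a section $w@u$ changes when $u$ grows.

\begin{definition}
A letter $x$ is \emph{steady for} $w\in Q^*$ if all edges $(q_i,x_{i-1})$ used in \eqref{eq:section} are steady. A word $u\in X^*$ is \emph{steady for} $w$ if, for every prefix $u'x$ of $u$ with $x\in X$, the letter $x$ is steady for $w@u'$.
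\end{definition}

Directly from the definition we get:
\begin{equation}\label{eq:steady}
\text{if $u\ne\varepsilon$ is steady for $w$, then $w\in C^*$ and $w@u=\rho^{|u|}(w)$.}
\end{equation}

\begin{lemma}\label{lem:factor}
Let $w\in Q^m$. Every $u\in X^*$ has a factorization
\[
u=u_0x_1u_1\cdots x_ru_r\qquad(r\le mh,\ x_i\in X,\ u_i\in X^*)
\]
in which every $u_i$ is steady for $w@(u_0x_1\cdots u_{i-1}x_i)$.
\end{lemma}

\begin{proof}
While $u$ is read, each of the $m$ letters of $w$ follows a path in the graph of $\cA$. Together these paths contain at most $mh$ jumps. Let $x_1,\dots,x_r$ be the letters at those positions of $u$ where at least one of the paths jumps.
\end{proof}

The factors $u_i$ can be very long, and $\rho$ can have exponential order. Nevertheless, whether a long steady word exists is a condition on pairs of states only.

\begin{definition}
Let $w\in C^*$, and let $p_1\cdots p_s$ be the word obtained by deleting all occurrences of $1$ from $w$. We call $w$ \emph{matched} if
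\begin{equation}\label{eq:matched}
c(p_i)^{p_i}=c(p_{i+1})\qquad\text{for all }1\le i<s.
\end{equation}
A word $w$ is \emph{stable} if $w\in C^*$ and $\rho^t(w)$ is matched for all $t\ge0$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $w\in Q^*$.
\begin{enumerate}
\item[(a)] One can check in polynomial time, given $\cA$ and $w$, whether $w$ is stable.
\item[(b)] If some word of length at least $k^2$ is steady for $w$, then $w$ is stable.
\item[(c)] If $w$ is stable, then for every $t\ge0$ there is $u\in X^t$ with $w@u=\rho^t(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in C^*$, and let $p_1,\dots,p_s$ be as above. The state $1$ passes every letter on unchanged along a steady edge. The state $p_i$ takes a steady edge if and only if it receives $c(p_i)$, and then it outputs $c(p_i)^{p_i}$. Hence
\begin{equation}\label{eq:criterion}
\text{a word in $C^*$ has a steady letter if and only if it is matched.}
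\end{equation}

Deleting all occurrences of $1$ from $\rho^t(w)$ leaves $\rho^t(p_1)\cdots\rho^t(p_s)$. So the $i$-th equation in \eqref{eq:matched} for $\rho^t(w)$ depends only on the pair $(\rho^t(p_i),\rho^t(p_{i+1}))$. As a function of $t$, this pair is periodic with period at most $k^2$. Therefore $w$ is stable if and only if $\rho^t(w)$ is matched for all $0\le t<k^2$. This proves (a).

In the situation of (b), it follows from \eqref{eq:steady} that $w\in C^*$ and that $\rho^t(w)$ has a steady letter for all $0\le t<k^2$. By \eqref{eq:criterion} all these words are matched, so $w$ is stable.

For (c), choose successively a steady letter for each of $w,\rho(w),\dots,\rho^{t-1}(w)$. These letters exist by \eqref{eq:criterion}.
\end{proof}

\section{The uniform word problem is coNP-complete}

\begin{theorem}\label{thm:conp}
The uniform word problem for automata of polynomial activity belongs to $\coNP$.
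\end{theorem}

\begin{proof}
Given $\cA$ and $w\in Q^m$, we check nondeterministically that $w\ne_G1$. The algorithm stores a word $w'\in Q^m$, which is initially $w$. It performs at most $(mh+1)k^2$ moves of the following two kinds:
\begin{itemize}
\item \emph{Letter move:} guess $x\in X$ and replace $w'$ by $w'@x$.
\item \emph{Rotation:} verify that $w'$ is stable, guess $0\le t<N$ in binary notation, and replace $w'$ by $\rho^t(w')$.
\end{itemize}
It accepts if the final word is moving.

Every move takes polynomial time. For a rotation, stability is tested with Lemma~\ref{lem:stable}(a). The number $t$ has $\Oh(k\log k)$ bits, and $\rho^t(q)$ is found by reducing $t$ modulo the length of the cycle through $q$.

By Lemma~\ref{lem:stable}(c), the stored word is always a section of $w$. So if the algorithm accepts, then $w\ne_G1$ by \eqref{eq:moving}.

Conversely, let $w@u$ be moving, and factorize $u$ as in Lemma~\ref{lem:factor}. We simulate every $x_i$, and every $u_i$ with $|u_i|<k^2$, by letter moves. If $|u_i|\ge k^2$, then the section reached before $u_i$ is stable by Lemma~\ref{lem:stable}(b). By \eqref{eq:steady}, a single rotation with $t=|u_i|\bmod N$ then has the same effect as reading $u_i$. In this way the algorithm reaches $w@u$ after at most $(r+1)(k^2-1)+r\le(mh+1)k^2$ moves, and accepts.
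\end{proof}

Every class in Theorem~\ref{thm:A} contains the finitary automata. So Theorem~\ref{thm:A} follows from Theorems~\ref{thm:KW} and~\ref{thm:conp}.

Finitary automata have period $1$, and their hardness comes from their unbounded height. The period is a second, independent source of hardness.

\begin{proposition}\label{prop:height}
The uniform word problem is $\coNP$-hard for bounded automata of height at most one over an alphabet with six letters.
\end{proposition}

\begin{proof}
Let $\varphi$ be a formula in conjunctive normal form with $r$ variables. Let $\langle i_j,a_j,b_j\rangle$, $1\le j\le m$, be the program from Theorem~\ref{thm:barrington}. Let $\pi_1,\dots,\pi_r$ be the first $r$ primes; they are polynomially bounded in $r$. We take $X=\{0,1,\dots,5\}$, and let $A_5$ fix $0$ and act naturally on the other letters.

For every instruction $j$ and every $t\in\mathbb Z/\pi_{i_j}$ we introduce a state $s_{j,t}$. It permutes $X$ as $a_j$ if $t=-1$, and as $b_j$ otherwise. We put $s_{j,t}@0=s_{j,t+1}$, and all other letters lead to the trivial state. This automaton can be computed in polynomial time. It is bounded, since only words in $0^*$ can lead to non-trivial states. After normalization every jump ends in the trivial state, so the height is at most one.

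Let $w=s_{1,0}\cdots s_{m,0}$. All states map non-zero letters to non-zero letters. Hence $w@u$ consists of trivial states unless $u\in0^*$. Moreover, $w@0^n=s_{1,n}\cdots s_{m,n}$. This word permutes $X$ as the value of the program on the assignment $e_n$ defined by
\[
e_n[i]=1\quad\Longleftrightarrow\quad\pi_i\text{ divides }n+1.
\]
By the Chinese remainder theorem, every assignment is of the form $e_n$. So \eqref{eq:moving} shows that $w=_G1$ if and only if $\varphi$ is unsatisfiable.
\end{proof}

\begin{example}\label{ex:deep}
Apply this construction to the conjunction of $r$ variables. The automaton and the word $w$ have size polynomial in $r$. The shortest words in $X^*$ that are moved by $w$ have length $\pi_1\cdots\pi_r\ge2^r$. Thus the rotations in the proof of Theorem~\ref{thm:conp} are needed even for bounded automata.
\end{example}

\section{Groups of polynomial activity have their word problem in LOGDCFL}

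We now develop a deterministic algorithm. It rests on the following notion, which describes both the vertices that have to be tested and the prefixes that a single state rewrites.

\begin{definition}
Let $q\in Q$. A word $z\in X^*$ is \emph{$q$-live} if $q@z'\ne1$ for every proper prefix $z'$ of $z$.
\end{definition}

\subsection{Live witnesses}

\begin{lemma}\label{lem:witness}
Let $w=q_1\cdots q_m\ne_G1$. Then there are an index $1\le i\le m$ and a $q_i$-live word $z$ with $|z|\le(mh+1)N$ such that $z$ is moved by
\[
w_i=q_i\cdots q_m\,q_1\cdots q_{i-1}.
\]
\end{lemma}

\begin{proof}
Let $u$ be a shortest word such that $w@u$ is moving, and factorize it as in Lemma~\ref{lem:factor}. Suppose that some factor $u_j$ has length at least $N$. By \eqref{eq:steady}, the sections before and after the first $N$ letters of $u_j$ are equal. Deleting these letters therefore does not change $w@u$, which contradicts the choice of $u$. Hence
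\[
|u|\le(r+1)(N-1)+r<(mh+1)N.
\]

Let $x$ be a letter moved by $w@u$, so that $(ux)^w\ne ux$. Since $w@u$ is moving, one of its letters, say the $i$-th, is different from $1$. With $p=q_1\cdots q_{i-1}$ this means that $q_i@(u^p)\ne1$.

Put $z=(ux)^p$. The proper prefixes of $z$ are the prefixes of $u^p$. As the state $1$ cannot be left, none of them leads from $q_i$ to $1$. So $z$ is $q_i$-live. Finally, $w_i$ represents $p^{-1}wp$, and thus
\[
z^{w_i}=((ux)^w)^p\ne(ux)^p=z.\qedhere
\]
\end{proof}

\subsection{Records}

A \emph{record} is a triple $R=(q,\ell,J)$, where $q\in Q$, $\ell\ge0$, and $J$ is a partial function from $\{1,\dots,\ell\}$ to $X$ that is defined at no more than $h$ positions. We store $J$ as a list of pairs, with all numbers in binary notation.

To \emph{replay} $R$, we start with the state $p=q$ and do the following for $j=1,\dots,\ell$:
\begin{itemize}
\item If $J(j)$ is defined, let $x=J(j)$. If not, and $p$ is cyclic, let $x=c(p)$. In the remaining case the replay fails.
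\item Call $x$ the $j$-th input letter and $x^p$ the $j$-th output letter. Replace $p$ by $p@x$.
\end{itemize}
If the replay does not fail, then $R$ is \emph{valid}, and we write $z(R)$ for the word of input letters. The word of output letters is then $z(R)^q$. Given $R$ and $j$, a replay computes the $j$-th letter of either word, storing only one state, one letter and one counter.

\begin{lemma}\label{lem:record}
Every $q$-live word $z$ is equal to $z(R)$ for a valid record $R=(q,|z|,J)$. This record can be built in one pass over $z$ from left to right, storing only the record itself and the current state and letter.
\end{lemma}

\begin{proof}
Follow the path that starts at $q$ and is labelled by $z$. Set $J(j)=z[j]$ if its $j$-th edge is a jump. This happens at most $h$ times. Since $z$ is $q$-live, every edge of the path starts at a state $p\ne1$. Such an edge is steady if and only if $p$ is cyclic and the edge carries the letter $c(p)$. So jumps can be recognized during the pass, and the replay recovers all letters that are not listed in $J$.
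\end{proof}

\subsection{The pushdown algorithm}

\begin{proposition}\label{prop:pda}
There is a DAuxPDA with the following property. Its input consists of an automaton $\cA$ of polynomial activity, the data $c$, $h$, $N$ from Section~\ref{sec:activity}, and a word $w\in Q^m$. It decides whether $w=_G1$ with work space $\Oh(h\log M)$ in time $M^{\Oh(h)}$, where $M=(m+2)\cdot N\cdot|\cA|$.
\end{proposition}

\begin{proof}
Let $w=q_1\cdots q_m$ and $L=(mh+1)N$. Note that $L\le M$. The pushdown store holds a word $v\in X^*$ of length at most $L$, with the first letter on top.

\medskip\noindent
\emph{Step 1: applying one state.} Given $q\in Q$, we replace $v$ by $v^q$ as follows. We pop letters and follow the corresponding path from $q$, until the path reaches $1$ or the store is empty. The popped word $z$ is $q$-live. While popping it, we build its record $R$ on the work tape, using Lemma~\ref{lem:record}.

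Write $v=zv'$, so that $v'$ is still on the store. Either $q@z=1$ or $v'=\varepsilon$. In both cases
\[
v^q=z^qv'.
\]
For $j=|z|,|z|-1,\dots,1$ we now compute $z^q[j]$ by a replay of $R$ and push this letter. Afterwards the store contains $v^q$, and we erase $R$.

\medskip\noindent
\emph{Step 2: testing one vertex.} Let an index $1\le i\le m$ and a valid record $R_0=(q_i,\ell,J)$ with $\ell\le L$ be given. Starting with the empty store, we push the letters of $z(R_0)$ from right to left, computing each of them by a replay. Then we apply the states
\[
q_i,\dots,q_m,q_1,\dots,q_{i-1}
\]
in this order, using Step 1. Now the store contains $z(R_0)^{w_i}$. We pop this word and compare it letter by letter with $z(R_0)$, again by replaying $R_0$. This decides whether $w_i$ moves $z(R_0)$, and leaves the store empty.

\medskip\noindent
\emph{Step 3: testing all candidates.} We enumerate all $1\le i\le m$ and all records $R_0=(q_i,\ell,J)$ with $\ell\le L$. We skip the invalid records and run Step 2 on the valid ones. We accept if no moved vertex is found.

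If $w=_G1$, then all conjugates $w_i$ are trivial, and we accept. If $w\ne_G1$, then Lemmas~\ref{lem:witness} and~\ref{lem:record} show that one of the tests finds a moved vertex.

\medskip
It remains to count resources. At any time the work tape holds at most two records and a constant number of states, letters and counters. Each record has $\Oh(h\log M)$ bits, and each of the other items has $\Oh(\log M)$ bits. The number of tests is at most
\[
m(L+1)(L|X|+1)^h\in M^{\Oh(h)}.
\]
One test consists of $\Oh(mL)$ pushdown operations and replays, each of which takes time polynomial in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a fixed automaton, $|\cA|$, $h$ and $N$ are constants. The DAuxPDA from Proposition~\ref{prop:pda} then has work space $\Oh(\log m)$ and runs in polynomial time. Now apply Theorem~\ref{thm:logdcfl}.
\end{proof}

The time bound in Proposition~\ref{prop:pda} also gives a tractable case of the uniform problem.

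\begin{corollary}
Consider a class of automata of polynomial activity whose height is bounded by a constant and whose period is bounded by a polynomial in $|\cA|$. Then the uniform word problem for this class can be solved in polynomial time.
\end{corollary}

Unless $\mathsf P=\NP$, neither hypothesis can be dropped. For the height this follows from Theorem~\ref{thm:KW}, and for the period from Proposition~\ref{prop:height}.

\section{The uniform compressed word problem is PSPACE-complete}

A \emph{straight-line program} (SLP) $\cG$ is an acyclic context-free grammar with one production for each variable. It derives a single word $\val(\cG)$. Its size $|\cG|$ is the sum of the lengths of its right-hand sides. We need the following standard facts.

\begin{lemma}[{\cite[Chapter~3]{Lohrey}}]\label{lem:slp}
For every SLP $\cG$ we have $|\val(\cG)|\le2^{|\cG|}$. Given $\cG$ and a position $j$ in binary notation, one can compute $|\val(\cG)|$ and $\val(\cG)[j]$ in polynomial time.
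\end{lemma}

The \emph{uniform compressed word problem} for a class of automata is the following problem:
\begin{description}
\item[Input:] an automaton $\cA$ from the class and an SLP $\cG$ with terminal alphabet $Q$.
\item[Question:] is $\val(\cG)=_G1$?
\end{description}

\begin{theorem}\label{thm:pspace}
The uniform compressed word problem for automata of polynomial activity belongs to $\PSPACE$.
\end{theorem}

\begin{proof}
Let $n$ be the length of the input $(\cA,\cG)$, and put $w=\val(\cG)$ and $m=|w|$. We describe a DAuxPDA. It first computes $c$, $h$, $N$ and $m$ on its work tape. Then it simulates the machine from Proposition~\ref{prop:pda} on $\cA$ and $w$. It does not write down $w$. It keeps the position of the simulated input head in binary notation, and obtains the letters of $w$ from Lemma~\ref{lem:slp} when they are needed. This costs polynomial additional work space and a polynomial factor in time.

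We have $h<k\le n$, $N\le k!$ and $m\le2^{|\cG|}$. Hence
\[
h\log M\in\Oh\bigl(k\,(|\cG|+k\log k+\log|\cA|)\bigr),
\]
which is polynomial in $n$. The DAuxPDA therefore has polynomial work space and runs in time $2^{n^{\Oh(1)}}$. Its pushdown store may become exponentially long, but by Lemma~\ref{lem:pspace} the accepted language is in $\PSPACE$.
\end{proof}

Theorem~\ref{thm:C} follows from Theorems~\ref{thm:KW} and~\ref{thm:pspace}.

\section{Conclusion and open problems}

We have shown that the uniform word problem is $\coNP$-complete, and the uniform compressed word problem is $\PSPACE$-complete, on every level of Sidki's hierarchy and on their union. Together with \cite{KW,WW}, this locates the increase in complexity at the passage from polynomial to exponential activity. For the compressed problem the increase is unconditional, since $\PSPACE\ne\EXPSPACE$.

For a fixed automaton a gap remains. We do not know whether $\LOGDCFL$ in Theorem~\ref{thm:B} can be replaced by $\LOGSPACE$, even for linear activity. Our algorithm saves space and parallel time, but not sequential time. In particular, it does not answer Bondarenko's question \cite[Question~4]{Bon24} whether these word problems can be solved in linear time on a multi-tape Turing machine.

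\end{document}
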